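# FIBONACCI CHAIN POLYNOMIALS: COMPLETENESS OF THE SELF-SIMILARITY IDENTITIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vibrations of a Fibonacci chain are governed by polynomials in two variables, for which Lang derived six families of identities from self-similarity. We treat arbitrary polynomial identities, of any degree and with any number of indices. All of them are shown to follow from self-similarity, mirror symmetry and the invariant of the trace map. For given degree and number of indices, finitely many families suffice. In particular, the indices at which a given identity holds are recognized by a finite automaton reading their Zeckendorf digits.

## 1 Introduction

A Fibonacci chain is a row of masses of two kinds, $m_1$ and $m_0$, joined by equal springs. If $a$ stands for $m_1$ and $b$ for $m_0$, the order of the masses is the fixed point $abaababa\ldots$ of the substitution
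$$\sigma(a)=ab,\qquad \sigma(b)=a. \tag{1}$$

Models built on this word go back to [1,2], where the trace map was introduced. The characteristic polynomials $S_n,\hat S_n$ of the chain were studied by Lang [3]. In [4] he obtained six families of identities $M_{n_1}=M_{n_2}M_{n_3}$ for the transfer matrices, with $n_2$ a Fibonacci number.

Those identities express equalities between words, and such equalities are now well understood. They can be decided with finite automata [5], and factorizations of Fibonacci prefixes have been counted [6]. A general polynomial equation, however, might hold through cancellations unrelated to any equality of words. For the uniform chain, which gives Chebyshev's polynomials, cancellations are controlled by Laurent's theorem on exponential equations [7]. I know of no corresponding result for the Fibonacci chain.

This paper supplies one. Section 3 constructs a class of identities from the substitution, its mirror symmetry and the trace map invariant. The Theorem at the end of that section says that there are no others, and that finitely many families exhaust the identities of bounded size. Sections 4 and 5 contain the proof. The conclusion resembles Derksen's theorem on linear recurrences in positive characteristic [8], although here the characteristic is zero.

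Several tools are borrowed. The coding of a torus by Fibonacci digits is studied in [9]. Perturbing the trace map from a toral automorphism is the method of [10], and its complex dynamics is treated in [11]. Generating a compact group by holonomies along homoclinic orbits goes back to Brin and Parry; see [12].

## 2 Fibonacci Chain Polynomials

Let $w_n$ be the prefix of length $n$ of the Fibonacci word. Put $h(n)=1$ if its last letter is $a$, and $h(n)=0$ otherwise. In the notation of [4],
$$R_1=\begin{pmatrix}Y&-1\\1&0\end{pmatrix},\quad R_0=\begin{pmatrix}y&-1\\1&0\end{pmatrix},\quad M_n=R_{h(n)}\cdots R_{h(1)}=\begin{pmatrix}S_n&-\hat S_{n-1}\\S_{n-1}&-\hat S_{n-2}\end{pmatrix}, \tag{2}$$
and $M_0=1$. For mass ratio $r$ and normalized squared frequency $x$ one has $Y=2(1-rx)$ and $y=2(1-x)$. As in [4], an identity is an identity in both variables $Y,y$.

Fix positive integers $k$ and $D$. Let $\mathcal P$ be the space of complex polynomials of degree at most $D$ in $Y,y$ and the entries of $k$ matrices. For $\mathbf n=(n_1,\dots,n_k)\in\mathbb N_0^k$, put
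$$I(\mathbf n)=\{P\in\mathcal P:\ P(Y,y,M_{n_1},\dots,M_{n_k})\equiv0\}. \tag{3}$$
This also covers interior pieces of the chain, whose transfer matrices are $M_nM_{n'}^{-1}$.

The Zeckendorf expansion of $n$ is $n=\sum d_jF_{j+2}$, with $d_j\in\{0,1\}$ and $d_jd_{j+1}=0$. A set of tuples is *automatic* if a finite automaton recognizes their expansions, read in parallel.

We need two elementary facts. First, if $p$ is a prefix, so are $\sigma(p)$ and $\sigma(p)a$. Hence
$$w_n=\cdots\sigma^2(a^{d_2})\,\sigma(a^{d_1})\,a^{d_0}, \tag{4}$$
even if adjacent digits $1$ are allowed. It also follows that $\sigma^6(p)w_l$ is a prefix for $0\le l\le32$.

Second, let $[g]\in\mathbb Z^2$ be the vector of exponent sums of an element $g$ of the free group $\mathbf F$ on $a,b$. Let $\varphi$ be the golden mean and $\ell(c)=c_1-\varphi c_2$. Since $w_n$ contains $\lfloor(n+1)/\varphi\rfloor$ letters $a$,
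$$\ell([w_n])=\varphi-\varphi^2\{(n+1)/\varphi\}. \tag{5}$$
These values are dense in $(-1,\varphi)$. Every $c\in\mathbb Z^2$ with $c_1+c_2\ge0$ and $\ell(c)\in(-1,\varphi)$ belongs to a prefix.

It is convenient to use the quaternion units
$$\mathbf i=\sqrt{-1}\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \mathbf j=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \mathbf k=\mathbf i\mathbf j .$$
Let $\mathcal R_v$ be the variety of homomorphisms $\rho:\mathbf F\to SL_2(\mathbb C)$ with
$$\rho(a)=a_0+a_1\mathbf i+a_2\mathbf j,\qquad \rho(b)=b_0+b_1\mathbf i+b_2\mathbf j,\qquad a_1b_2-a_2b_1=v. \tag{6}$$
If $\iota$ is the automorphism of $\mathbf F$ inverting $a$ and $b$, then $\rho(\iota g)=\mathbf k\rho(g)\mathbf k^{-1}$. The chain corresponds to
$$\rho^{Y,y}(a)=R_1^{-1},\quad \rho^{Y,y}(b)=R_0^{-1},\quad \rho^{Y,y}(w_n)=M_n^{-1},\quad v=\tfrac12\sqrt{-1}\,(Y-y). \tag{7}$$
For fixed $v$, these representations form a line $C_v$.

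## 3 Self-Similarity Identities

The conjugate $\psi(g)=w_3^{-1}\sigma^3(g)w_3$ sends $a$ to $ababa$ and $b$ to $aba$. Both are palindromes, so $\psi$ commutes with $\iota$. We work with
$$\Psi(g)=\psi^2(g)=w_{16}^{-1}\sigma^6(g)w_{16},\qquad [\Psi g]=\Phi[g],\qquad \Phi=\begin{pmatrix}13&8\\8&5\end{pmatrix}.$$
The eigenvalues of $\Phi$ are $\lambda^{\pm1}$, where $\lambda=\varphi^6$, and $\Phi\equiv1\pmod 4$.

Since $\rho(ab)-\rho(ba)=2v\mathbf k$ and $\rho(aba)\mathbf k\rho(aba)=\mathbf k$, composition with $\psi$ changes $v$ to $-v$. Thus $T\rho=\rho\circ\Psi$ is an automorphism of $\mathcal R_v$. The conserved quantity $v$ is a form of the trace map invariant.

For $|e|\le16$ put $u(e)=w_{16}^{-1}w_{16+e}$. Since $w_{32}$ is a palindrome, $u(-e)=\iota u(e)$. For a two-sided sequence $e=(e_j)$ of such digits, put
$$U_e[s,t)=\Psi^{t-1}(u(e_{t-1}))\cdots\Psi^s(u(e_s)).$$
We call $j$ the *level*. An index $n$ has the digits
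$$e_j=-16+\sum_{l=0}^5d_{6j+l}F_{l+2},$$
with $e_j=-16$ for $j<0$.

Adjoin the index $n_0=0$ to $\mathbf n$. Let $e^i$ be the digit sequence of $n_i$, and let $L$ be the least number of levels containing all nonzero Zeckendorf digits. By (4), $w_n$ results from the recursion
$$p_j=w_{16}\Psi(p_{j+1})u(e_j), \tag{8}$$
starting with $p_L=1$. Comparison with $w_0=1$ gives
$$w_{n_i}=U_{e^0}[0,L)^{-1}\,U_{e^i}[0,L). \tag{9}$$

A *link* from $e$ to $e'$ on $[s,t]$ is a sequence $g_s,\dots,g_t\in\mathbf F$ such that
$$u(e'_j)=\Psi(g_{j+1})^{-1}u(e_j)\,g_j\qquad(s\le j<t). \tag{10}$$
It yields the self-similarity identity
$$U_{e'}[s,t)=\Psi^t(g_t)^{-1}\,U_e[s,t)\,\Psi^s(g_s). \tag{11}$$
Links can be composed, inverted and mirrored by $\iota$.

To detect links, let $\xi_j(e)\in\mathbb R^2$ be the unique bounded solution of $\xi_j=\Phi\xi_{j+1}+[u(e_j)]$. With $E^s,E^u$ the orthogonal projections on the contracting and expanding lines of $\Phi$,
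$$\xi_0(e)=\sum_{j\ge0}\lambda^{-j}E^s[u(e_j)]-\sum_{j<0}\lambda^{j}E^u[u(e_j)]. \tag{12}$$
This is continuous in $e$, and $\xi_j(-e)=-\xi_j(e)$. Write $\|\xi\|$ for the distance from $\xi$ to $\mathbb Z^2$.

**Lemma 1.** *For sufficiently small $\epsilon>0$ there is a finite set $G\subset\mathbf F$ with the following property. Suppose $\|\xi_j(e')-\xi_j(e)\|<\epsilon$ for $s\le j\le t$, and let $c_j$ be the nearest lattice point. Then there are $g_j\in G$, with $[g_j]=c_j$, satisfying (10) with at most one exception.*

*Proof.* For small $\epsilon$, the $c_j$ lie in a fixed finite set and satisfy
$$c_j=\Phi c_{j+1}+[u(e'_j)]-[u(e_j)].$$
We have $\ell\circ\Phi=\lambda^{-1}\ell$. By (4), for $n\le32$ the number $\ell([w_n])$ is a subsum of $\sum_{l=0}^5(-\varphi)^{-l}$. Therefore
$$|\ell([u(e'_j)]-[u(e_j)])|\le\varphi^2(1-\lambda^{-1}),$$
with equality only for the pair $w_{12},w_{20}$. Hence $|\ell(\xi_j(e')-\xi_j(e))|\le\varphi^2$. By finiteness, $|\ell(c_j)|\le\varphi^2$ if $\epsilon$ is small.

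Equality at $j<t$ forces $c_{j+1}=c_j=\pm(1,-1)$ and the extreme digits. So equality holds exactly on a final segment $(j_0,t]$, possibly empty. On it take $g_j=g^{\pm1}$, where $g=b^{-1}a$. Equation (10) becomes $\sigma^6(g)w_{12}=w_{20}g$, which follows by iterating $\sigma^2(g)a=abg$.

If $j_0\ge s$, then $|\ell(c_{j_0})|<\varphi^2$. By (5) there are prefixes with $[p'_{j_0}]-[p_{j_0}]=c_{j_0}$. Continue them downwards by (8), using $e'$ and $e$ respectively. They remain prefixes, and $g_j=p_j^{-1}p'_j$ satisfies (10) and $[g_j]=c_j$. Either $g_j$ or its inverse is a positive word, so its length is bounded. ∎

Fix such a small $\epsilon$. Let $G'$ consist of the products of at most $k+1$ elements of $G\cup\iota G$ and their inverses. A *scheme* $\mathfrak s$ is the following finite set of requirements on $\mathbf n$.

1. There is a division $0=t_0\le s_1\le t_1\le\dots\le t_m\le s_{m+1}=L$ into *joints* $[t_{\mu-1},s_\mu)$ and *stretches* $[s_\mu,t_\mu)$. The number $m$, the lengths of the joints and all digits in the joints are prescribed. The lengths of the stretches are free.
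2. On each stretch, certain of the labels $0,\dots,k$ are *leaders*. For every other label $i'$ there is a link from $e^i$ to $\pm e^{i'}$, with a prescribed leader $i$ and sign.
3. Certain leaders are *symmetric*. For these there is a link from $e^i$ to $-e^i$.
4. All link words lie in $G'$, and the two end words of each link are prescribed.

There are countably many schemes. The tuples fitting a scheme form an automatic set, because an automaton can guess the division and the link words and check (10).

A *model* of $\mathfrak s$ consists of $\rho_0=\rho^{Y,y}\in C_v$, arbitrary $\rho_1,\dots,\rho_m\in\mathcal R_v$, and matrices $V_{\mu,i}\in SL_2(\mathbb C)$. The only conditions are one equation for each prescribed link,
$$V^{\pm}_{\mu,i'}=\rho_\mu(g_{t_\mu})^{-1}\,V_{\mu,i}\,\rho'_\mu(g_{s_\mu}), \tag{13}$$
where $V^+=V$, $V^-=\mathbf kV\mathbf k^{-1}$ and $\rho'_\mu=T^{s_\mu-t_{\mu-1}}\rho_{\mu-1}$.

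The *output* of a model is $(Y,y)$ together with the $k$ matrices computed from (7) and (9) as follows. A stretch contributes $V_{\mu,i}$. A level $j$ in the joint beginning at $t_\mu$ contributes $(T^{j-t_\mu}\rho_\mu)(u(e^i_j))$.

Let $I(\mathfrak s)$ be the space of $P\in\mathcal P$ vanishing on the outputs of all models, apart from finitely many values of $v$. It is found by elimination from finitely many equations, in which the indices no longer appear.

If $\mathbf n$ fits $\mathfrak s$, then by (11) the data
$$\rho_\mu=T^{t_\mu}\rho_0,\qquad V_{\mu,i}=\rho_0(U_{e^i}[s_\mu,t_\mu)) \tag{14}$$
form a model whose output matrices are $M_{n_1},\dots,M_{n_k}$. Thus $I(\mathfrak s)\subset I(\mathbf n)$. Our main result is the converse.

**Theorem.** *For all $k$ and $D$ there is a finite list of schemes such that every $\mathbf n\in\mathbb N_0^k$ fits a listed scheme $\mathfrak s$ with*
$$I(\mathbf n)=I(\mathfrak s).$$
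*Consequently $I(\mathbf n)$ takes finitely many values and is computed by a finite automaton from the Zeckendorf digits of $\mathbf n$. For every polynomial $P$, the set*
$$Z(P)=\{\mathbf n:\ P(Y,y,M_{n_1},\dots,M_{n_k})\equiv0\}$$
*is automatic.*

The consequences hold because $I(\mathbf n)$ is the sum of the spaces $I(\mathfrak s)$ over the listed schemes which $\mathbf n$ fits.

The six families of [4] belong to the case $k=3$, $D=2$. Mirror links account for identities such as $S_{F_l-3}=\hat S_{F_l-3}$ for $l\ge4$. The Theorem applies equally to equations which are not word equations, such as $S_{n_1}S_{n_2}=S_{n_3}S_{n_4}+S_{n_5}$.

**Corollary.** *If $P$ does not vanish identically on $\mathbb C^2\times SL_2^k$, then $Z(P)$ has $O(N^{k-1}(\log N)^C)$ elements in $[0,N]^k$, for some $C=C(P)$.*

*Proof.* Take a listed scheme which some tuple fits and which has $P\in I(\mathfrak s)$. Every stretch must carry a link involving a label $i\ge1$, since otherwise the outputs fill $SL_2^k$. Taking exponent sums in (11) determines the number represented by the digits of $n_i$ on that stretch from the digits of the other indices. By uniqueness of Zeckendorf expansions, it determines those digits. There are therefore $O(L^m\lambda^{(k-1)L})$ fitting tuples with $L$ levels. ∎

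## 4 Homoclinic Orbits of the Trace Map

The group $\mathcal G=\{e^{\vartheta\mathbf k}:\vartheta\in\mathbb C\}$ acts on $\mathcal R_v$ by conjugation, rotating the vectors $(a_1,a_2)$ and $(b_1,b_2)$. Two bases of $\mathbb C^2$ with the same Gram matrix and determinant differ by a unique rotation. Hence, for $v\ne0$, $\mathcal R_v$ is a principal $SO_2(\mathbb C)$-bundle over the irreducible surface
$$X_v:\quad (1-a_0^2)(1-b_0^2)-z^2=v^2,\qquad z=a_1b_1+a_2b_2 .$$
The automorphism of $X_v$ induced by $T$ is the sixth iterate of the trace map.

Let $\chi=(\alpha,\beta)\in\mathbb R^2/2\pi\mathbb Z^2$, and call the four points of $\pi\mathbb Z^2/2\pi\mathbb Z^2$ *nodes*. Away from the nodes, define $\rho_{\chi,v}\in\mathcal R_v$ by
$$a_0+a_1\mathbf i=\sqrt{1-a_2^2}\,e^{\mathbf i\alpha},\qquad b_0+b_1\mathbf i=\sqrt{1-b_2^2}\,e^{\mathbf i\beta},\qquad a_1a_2+b_1b_2=0 .$$
For small $v$ the implicit function theorem gives
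$$(a_2,b_2)=v\,\zeta(\chi)+O(v^2),\qquad \zeta(\chi)=\frac{(-\sin\beta,\ \sin\alpha)}{\sin^2\alpha+\sin^2\beta}. \tag{15}$$
This family is holomorphic in $(\chi,v)$ for $\chi$ in a complex neighbourhood of any compact set without nodes, if $v$ is small enough. For real $(\chi,v)$ it takes values in $SU(2)$. It is transverse to the orbits of $\mathcal G$, so $\chi$ is a local coordinate on $X_v$, and
$$T\rho_{\chi,v}=\gamma^{-1}\rho_{f_v(\chi),v}\,\gamma,\qquad \gamma=\gamma(\chi,v)=1+v\tau(\chi)\mathbf k+O(v^2)\in\mathcal G. \tag{16}$$
Here $f_0=\Phi$. Conjugation by $\mathbf i$ shows that $f_{-v}=f_v$.

If $\rho(a)$ and $\rho(b)$ are traceless, so are $\rho(aba)$ and $\rho(ababa)$. Thus $\chi_*=(\pi/2,\pi/2)$ is a hyperbolic fixed point of $f_v$ for all small $v$. Orbits of $\Phi$ homoclinic to $\chi_*$ are transverse. They avoid the nodes, which are fixed points. Any finite number of them therefore continue to transverse homoclinic orbits of $f_v$. The continuations are holomorphic and even in $v$, and real for real $v$.

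For a digit $e$ put $W_e(\chi)=\gamma(\chi,v)\rho_{\chi,v}(u(e))$. For a digit sequence and an orbit $\chi_j$ of $f_v$, put
$$W_e[s,t)=W_{e_{t-1}}(\chi_{t-1})\cdots W_{e_s}(\chi_s).$$
By (16), a link gives
$$W_{e'}[s,t)=\rho_{\chi_t,v}(g_t)^{-1}\,W_e[s,t)\,\rho_{\chi_s,v}(g_s). \tag{17}$$

Write $\Pi_e[s,t)$ for the product along the constant orbit $\chi_*$. It is unitary for real $v$. Put $\Pi_j=\Pi_e[0,j)$ for $j\ge0$ and $\Pi_j=\Pi_e[j,0)^{-1}$ for $j<0$. The *holonomy* of a homoclinic point $q=\chi_0$ is
$$H_e(q)=\prod_{j\in\mathbb Z}\Pi_{j+1}^{-1}W_{e_j}(\chi_j)\Pi_j, \tag{18}$$
with $j$ increasing from right to left. We have $|\chi_j-\chi_*|\le C2^{-|j|}$, while $\Pi_j^{\pm1}$ has norm at most $(1+C|v|)^{|j|}$. So the product converges and is holomorphic for small complex $v$.

The next lemma shows that the holonomies detect the points $\xi_0(e)$.

**Lemma 2.** *Let $e^1,\dots,e^l$ be digit sequences, let $\nu\in\mathbb Z^2$ have odd coordinates, and let $\delta>0$. There are three homoclinic points with the following property for all small $v>0$ outside a countable set. The Lie algebra of the closed subgroup of $SU(2)^l$ generated by their holonomies contains a vector within $\delta$ of*
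$$Z_\nu=\big(e^{\pi\mathbf i\,\nu\cdot\xi_0(e^i)}\,\mathbf k\big)_{i=1}^l .$$

*Proof.* For $c\in\mathbb Z^2$ decompose $\frac\pi2c=c^u+c^s$ along the eigenlines. For large $N$ consider the orbit $\chi_j=\chi_*+\lambda^j(1-\lambda^{-N})c^u$ of $\Phi$. Since $\Phi\equiv1\pmod4$,
$$\chi_j=\chi_*+\tfrac\pi2c-\lambda^{-j}c^s-\lambda^{j-N}c^u=\chi_*+\lambda^{N-j}(1-\lambda^{-N})c^s \tag{19}$$
on the torus. The orbit is homoclinic, and between levels $0$ and $N$ it lingers near the fixed point $\chi_*+\frac\pi2c$. As $N\to\infty$ it accumulates only on these two fixed points and on two orbits connecting them.

Call its holonomy $H(c)$. At $v=0$ the factors of (18) are $\exp(\mathbf i(\chi_j-\chi_*)\cdot[u(e_j)])$, which are multiplicative in $c$. Hence
$$K(v)=H((\nu_1,0))^{-1}\,H((0,\nu_2))^{-1}\,H(\nu)$$
satisfies $K(0)=1$. We compute $K'(0)$. By evenness, the orbits do not move to first order in $v$.

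Away from the nodes, the $j$-th factor of (18) has derivative $O((1+|j|)\,|\chi_j-\chi_*|)$. The first two orbits stay uniformly away from the nodes, so they contribute $O(N^2)$. The same bound holds for the third orbit outside $0\le j<N$. Inside that range it approaches a node, and its distance from the nodes is comparable to
$$\Delta_j=\lambda^{-j}+\lambda^{j-N}.$$
By (15), the derivative of $\rho_{\chi_j,v}(u(e_j))$ is $O(1/\Delta_j)$, and $\sum1/\Delta_j=O(\lambda^{N/2})$. Only the derivative of $\gamma$ remains. In each component,
$$K'(0)=\sum_{j=0}^{N-1}\tau(\chi_j)\,e^{-2\mathbf i\theta_j}\mathbf k+O(\lambda^{N/2}), \tag{20}$$
where
$$\theta_j=\sum_{t<0}(\chi_t-\chi_*)\cdot[u(e_t)]+\sum_{0\le t\le j}\chi_t\cdot[u(e_t)].$$
Equations (12) and (19) give
$$\theta_j\equiv-\tfrac\pi2\,\nu\cdot\xi_0(e)+O(\Delta_j)\pmod\pi. \tag{21}$$

Next we find $\tau$ near a node. Changing the signs of $\rho(a)$ and $\rho(b)$ commutes with $T$, translates $\chi$ by a node, and changes $v$ at most by a sign. So it suffices to treat the node $0$. Comparing $\mathbf j$-components in (16) to first order in $v$ gives
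$$(\Phi+O(|\chi|))\,\zeta(\chi)=\zeta(\Phi\chi)-2\tau(\chi)\sin(\Phi\chi),$$
with the sine taken componentwise. In oriented orthonormal eigencoordinates $(\chi_u,\chi_s)$,
$$\zeta(\chi)=\Big(-\frac1{2\chi_s},\ \frac1{2\chi_u}\Big)+\Omega(\chi)\chi+O(|\chi|),\qquad \Omega(\chi)=\frac{\chi_u^2-\chi_s^2}{2\chi_u\chi_s(\chi_u^2+\chi_s^2)} .$$
The first vector field on the right is invariant under $\Phi$. Therefore
$$\tau(\chi)=O(|\chi|^{-2}),\qquad 2\tau(\chi)=\Omega(\Phi\chi)-\Omega(\chi)+O(|\chi|^{-1}).$$

During the passage (19), the product $\chi_u\chi_s$ is a fixed nonzero multiple of $\lambda^{-N}$. The ratio $(\chi_u^2-\chi_s^2)/(\chi_u^2+\chi_s^2)$ moves from $-1+o(1)$ to $1+o(1)$. The sum telescopes, and $\sum\tau(\chi_j)=C_0\lambda^N(1+o(1))$ with $C_0\ne0$ real. The error in (21) contributes $O(\sum1/\Delta_j)$ to (20). Thus
$$K'(0)=C_0\lambda^N(Z_\nu+o(1)).$$

Fix a large $N$ and write $K(v)=\exp(\Lambda_1(v),\dots,\Lambda_l(v))$, with $\Lambda_i(0)=0$. The angles $|\Lambda_i(v)|$ are analytic for small $v>0$ and tend to zero. Outside a countable set of $v$, every integer combination of them that lies in $2\pi\mathbb Z$ is therefore zero. By Kronecker's theorem, the closed group generated by $K(v)$ then contains $\exp(t\Lambda(v))$ for all real $t$. The vector $\Lambda(v)/(C_0\lambda^Nv)$ has the required property. ∎

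We also need to join such excursions into a single orbit that starts from the chain. Since $\rho^{0,0}$ is $\mathcal G$-conjugate to $\rho_{\chi_*,0}$, a piece of $C_v$ is a curve near $\chi_*$ in the coordinate $\chi$. At $v=0$ this curve is the diagonal $\alpha=\beta$, which is transverse to the stable line. So for small $v$, the set $Q$ of its transverse intersections with the stable manifold is nonempty.

**Lemma 3.** *Fix finitely many homoclinic orbits and a sufficiently small $v>0$.*

*(a) Let $q_0\in Q$, and let $q_1,\dots,q_p$ lie on these orbits. Let $0=j_0<j_1<\dots<j_p$ be levels whose differences tend to infinity. Then there are orbits starting in $Q$ with*
$$\chi_{j_l}\to q_l,\qquad |\chi_j-\chi_*|\le C\sum_l2^{-|j-j_l|}\quad(j\ge0), \tag{22}$$
*where $C$ does not depend on the levels.*

*(b) The set $Q$ is infinite, and each of the homoclinic orbits is Zariski dense in $X_v$.*

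*Proof.* We use the inclination lemma [13]. It says that the iterates of a disc meeting the stable manifold transversally contain discs converging in $C^1$ to any given compact disc of the unstable manifold. The convergence is uniform over $C^1$-near initial discs.

Apply it to a disc of $C_v$ at $q_0$, then to the resulting disc near $q_1$, and so on. The last disc meets the stable manifold transversally near $q_p$. The orbit so obtained has $\chi_{j_l}\to q_l$. It stays in a fixed small neighbourhood of $\chi_*$, except for boundedly many steps around each $j_l$. Hyperbolicity in that neighbourhood gives the bound in (22). This proves (a).

Taking $p=1$ and $j_1\to\infty$ produces infinitely many points of $Q$. Finally, suppose that the Zariski closure of a homoclinic orbit is a curve. This curve is invariant and meets the local stable and unstable curves in sequences converging to $\chi_*$. So it contains both of them and all their iterates. It then has two transverse branches at every point of the orbit, which is impossible because a curve has finitely many singular points. ∎

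## 5 Completeness of the Identities

**Proposition.** *Every sequence of tuples $\mathbf n$ has a subsequence whose terms fit one scheme $\mathfrak s$ and satisfy $I(\mathbf n)=I(\mathfrak s)$.*

This implies the Theorem. Enumerate the schemes. If no finite list sufficed, we could choose, for each $l$, a tuple for which none of the first $l$ schemes works. That sequence would contradict the Proposition.

*Proof.* We pass to subsequences freely, and all limits are taken along the sequence.

**Step 1. Choice of the scheme.** A *test* is a triple $(i,i',\pm)$ with $0\le i,i'\le k$. It *fails* at level $j$ if
$$\|\xi_j(\pm e^{i'})-\xi_j(e^i)\|\ge\epsilon .$$
We subdivide $[0,L]$ and attach a set of *accepted* tests to each interval. An accepted test fails nowhere on the interval and has a link there from $e^i$ to $\pm e^{i'}$. Initially only the trivial tests $(i,i,+)$ are accepted.

A *block* is a nonempty subinterval in which every unaccepted test fails somewhere. If the maximal number of disjoint blocks is unbounded, we make it tend to infinity and declare the interval a stretch.

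Otherwise, cut off minimal blocks from the left and remove the last level of each. This leaves boundedly many pieces. On each nonempty piece, some unaccepted test never fails. After at most one further cut, Lemma 1 provides a link for that test. We accept it and repeat the procedure on the pieces. The procedure ends because there are finitely many tests.

What remains outside the stretches has bounded length and forms the joints. On each stretch, the accepted tests generate an equivalence relation on the labels. Choose one leader in each class, and link it to the other members by composition. Call a leader $i$ symmetric if $(i,i,-)$ is accepted. Along a subsequence all finite data are constant, so they define a scheme $\mathfrak s$. No test between distinct leaders is accepted.

If there is no stretch, the subsequence is constant and the claim is immediate. In general it suffices to prove:
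$$\text{if }P_{\mathbf n}\in I(\mathbf n)\text{ and }P_{\mathbf n}\to P\text{ along a subsequence, then }P\in I(\mathfrak s). \tag{23}$$
Indeed, if $I(\mathbf n)\ne I(\mathfrak s)$ infinitely often, unit vectors of $I(\mathbf n)$ orthogonal to $I(\mathfrak s)$ would contradict (23).

**Step 2. A compact group for each stretch.** Group the disjoint blocks of a stretch into consecutive pairs. In the first block of each pair, mark its first level and one failure of every unaccepted test. If $j_1$ is the marked failure of $(i,i',-)$ for distinct leaders, mark also the first failure $j_2\ge j_1$ of $(i,i',+)$. It occurs by the end of the second block.

The digit sequences, centred at the marks of a pair, form a point of a compact metric space. We can therefore keep a collection of pairs, whose number tends to infinity, over which these points converge uniformly to one limit. After thinning, the distances of the kept pairs from each other and from the ends of the stretch tend to infinity. We also make the digit sequences centred at each $t_\mu$ converge.

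At each mark there are now limiting points $\xi^i$ and vectors $Z_\nu$, with components indexed by the leaders. Choose finitely many odd vectors $\nu$, including $(1,1)$, $(3,1)$ and $(1,3)$, whose $Z_\nu$ span the same real space as all the $Z_\nu$ at every mark. Choose $\delta$ small in terms of these data. Apply Lemma 2 at every mark to each chosen $\nu$. Fix a sufficiently small $v>0$ allowed by all these applications and by Lemma 3. There are uncountably many such $v$.

For this $v$, use compactness again. We may assume that $\Pi_{e^i}[s_\mu,t_\mu)$ converges. We may also assume that, for each mark $j$, the products $\Pi_{e^i}[s_\mu,j)$ converge uniformly over the kept pairs. Denote their limit, as a tuple over the leaders, by $\Pi^{(j)}$.

Let $\Gamma_\mu$ be the closed group generated by the tuples
$$(\Pi^{(j)})^{-1}H(q)\,\Pi^{(j)}, \tag{24}$$
where $j$ is a mark and $H(q)$ is one of the holonomies supplied by Lemma 2 at that mark.

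**Step 3. Models on which $P$ vanishes.** The models have a symmetry. For $\mu\ge1$ and $\gamma\in\mathcal G$, the replacement
$$\rho_\mu\to\gamma\rho_\mu\gamma^{-1},\qquad V_{\mu,i}\to\gamma V_{\mu,i},\qquad V_{\mu+1,i}\to V_{\mu+1,i}\gamma^{-1} \tag{25}$$
preserves (13) and the output. The last part is absent when $\mu=m$.

Choose $q_0\in Q$ and points $q_1,\dots,q_m$ on a fixed homoclinic orbit. For each stretch choose a finite product $\eta_\mu$ of generators (24). Assign its factors, from right to left, to successive kept pairs of blocks. Lemma 3 gives orbits that start on $C_v$, approach $q_\mu$ at level $t_\mu$, and approach the homoclinic point of each factor at the corresponding mark.

By (16) and (25), the model (14) of such a starting point is equivalent to one with
$$\rho_\mu=\rho_{\chi_{t_\mu},v},\qquad V_{\mu,i}=W_{e^i}[s_\mu,t_\mu)\,\gamma_\mu .$$
Here $\gamma_\mu\in\mathcal G$ comes from the preceding joint and is a continuous function of $\chi_{t_{\mu-1}}$. Write
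$$W_e[s,t)=\Pi_e[s,t)\prod_{s\le j<t}\Pi_e[s,j+1)^{-1}\,W_{e_j}(\chi_j)\,\Pi_e[s,j).$$
The matrices $\Pi_e$ are unitary, so the $j$-th factor is $1+O(|\chi_j-\chi_*|)$. By (22) we may pass to the limit factor by factor around each prescribed level. The leaders' matrices converge to
$$(V_{\mu,i})_i=A_\mu\,\eta_\mu\,A'_\mu, \tag{26}$$
where $A_\mu,A'_\mu$ depend on $q_0,\dots,q_m$ but not on the $\eta$'s.

The limit is a model, and $P$ vanishes on its output because each $P_{\mathbf n}$ is an identity. A closed subsemigroup of a compact group is a group. Hence the same holds for all $\eta_\mu\in\Gamma_\mu$.

Now project the variety of models with the given $v$ to the base $C_v\times\mathcal R_v^m$. By Lemma 3(b) and (25), we have constructed models over a Zariski dense subset of this base. For a symmetric leader, (13) reads
$$\rho_\mu(g_{t_\mu})\mathbf k\;V_{\mu,i}=V_{\mu,i}\;\rho'_\mu(g_{s_\mu})\mathbf k .$$
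The traces of $\rho_\mu(g_{t_\mu})\mathbf k$ and $\rho'_\mu(g_{s_\mu})\mathbf k$ therefore agree on the whole base. They depend on different factors of the base, so they are constant. Evaluation at $\rho_{\chi_*,v}$ shows that the constant is $O(v)$, and hence not $\pm2$. Thus $V_{\mu,i}$ ranges over a coset of a one-dimensional torus.

It follows that the projection is smooth, and hence open. A stretch with $k_1$ non-symmetric and $k_2$ symmetric leaders contributes to each fibre an irreducible factor of dimension $3k_1+k_2$. Also, by (26), the components of $\Gamma_\mu$ at symmetric leaders are abelian.

**Step 4. The group $\Gamma_\mu$ has dimension at least $3k_1+k_2$.** Let $\mathfrak g$ be its Lie algebra. At each mark $j$, the algebra $\mathrm{Ad}(\Pi^{(j)})\mathfrak g$ contains vectors within $\delta$ of the chosen $Z_\nu$. Below, congruences are modulo $\mathbb Z^2$, and implied constants do not depend on $\delta$ or $v$. Linear independence of the characters of $\mathbb Z^2$ gives the following fact.

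(∗) Restrict the $Z_\nu$ to a set of leaders with $\xi^i\not\equiv\pm\xi^{i'}$ for $i\ne i'$. Their real span is then the direct sum of its coordinate projections. The $i$-th projection is a line if $2\xi^i\equiv0$, and is the plane $\mathbb R\mathbf j+\mathbb R\mathbf k$ otherwise.

*Symmetric leaders.* For such a leader, $\xi_j(e^i)$ stays within $\epsilon/2$ of a half-lattice point. Modulo $\mathbb Z^2$ this point is the same throughout the stretch, because $\Phi$ fixes these points and $\epsilon$ is small. Distinct leaders have distinct points, since their test $(i,i',+)$ fails somewhere. So (∗) applies at any mark, and the projection of $\mathfrak g$ to the symmetric leaders has dimension at least $k_2$.

*One non-symmetric leader.* At the marked failure of $(i,i,-)$ we have $2\xi^i\not\equiv0$. By (∗), the $i$-th projection of $\mathfrak g$ has dimension at least two. It is therefore all of $\mathfrak{su}(2)$.

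*Two non-symmetric leaders.* Suppose that the projection of $\mathfrak g$ to $i,i'$ is not onto. By Goursat's lemma, the projection of $\mathrm{Ad}(\Pi^{(j)})\mathfrak g$ is the graph of an automorphism $\Theta_j$ of $\mathfrak{su}(2)$, that is, of a rotation.

Consider the marks $j_1\le j_2$ from Step 2. At $j_1$ we have $\xi^i\not\equiv-\xi^{i'}$. If also $\xi^i\not\equiv\xi^{i'}$, then by (∗) the graph contains a vector within $O(\delta)$ of some $(Z,0)$ with $|Z|=1$. This is impossible for a rotation.

Hence at $j_1$ we have $\xi^{i'}-\xi^i=c\in\mathbb Z^2$ and $2\xi^i\not\equiv0$. The $i'$-component of each $Z_\nu$ is $(-1)^{c_1+c_2}$ times its $i$-component, and these components span a plane. So
$$\Theta_{j_1}=\mathrm{Ad}(\mathbf i^{c_1+c_2})+O(\delta).$$

The test $(i,i',+)$ does not fail on $[j_1,j_2-1]$. Apply Lemma 1 and (17) there, along the constant orbit. For words of bounded length, $\rho_{\chi_*,v}(g)=\mathbf i^{[g]_1+[g]_2}+O(v)$. At the exceptional level, (10) still holds for exponent sums, so that step of (17) holds up to $O(v)$. The factors at level $j_2-1$ are powers of $\mathbf i$ up to $O(v)$. All factors are unitary, and we obtain
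$$\Pi_{e^{i'}}[j_1,j_2)=\mathbf i^{\,l}\;\Pi_{e^i}[j_1,j_2)\;\mathbf i^{c_1+c_2}+O(v)$$
for some integer $l$, uniformly in $j_2-j_1$. In the limit,
$$\Theta_{j_2}=\mathrm{Ad}(\mathbf i^{\,l})+O(\delta+v).$$
Applied to the vectors $Z_\nu$ at the mark $j_2$, this gives
$$e^{\pi\mathbf i\,\nu\cdot(\xi^{i'}-\xi^i)}=(-1)^l+O(\delta+v)\qquad\text{for }\nu=(1,1),(3,1),(1,3).$$
Thus $\|\xi^{i'}-\xi^i\|=O(\delta+v)$ at $j_2$. For small $\delta$ and $v$, this contradicts the failure of $(i,i',+)$ there.

So $\mathfrak g$ projects onto every pair of non-symmetric factors. A subalgebra of a product of simple Lie algebras that projects onto each factor and each pair is the whole product [14]. Hence $[\mathfrak g,\mathfrak g]$ projects onto $\mathfrak{su}(2)^{k_1}$. Its components at the symmetric leaders vanish. Therefore $\dim\mathfrak g\ge3k_1+k_2$.

**Step 5. Conclusion.** The Lie algebra of the Zariski closure of $\Gamma_\mu$ contains the complexification of $\mathfrak g$. By Step 4, the models (26) are thus Zariski dense in their fibre. So $P$ vanishes on entire fibres over a dense subset of the base. Since the projection is open, $P$ vanishes on all models with this value of $v$.

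This holds for uncountably many $v$. By Chevalley's theorem, the set of $v$ for which $P$ is nonzero on some model is finite or cofinite. Hence it is finite, and $P\in I(\mathfrak s)$. This proves (23), the Proposition and the Theorem. ∎

The Theorem also describes chains with a generic fixed mass ratio. A nonzero polynomial in $Y,y$ vanishes identically on only finitely many of the lines $Y=2(1-rx)$, $y=2(1-x)$. Therefore $Z(P)$ is also the solution set of $P\equiv0$ in the single variable $x$, for all but countably many $r$. If $P$ has algebraic coefficients, this includes every transcendental $r$.

Two questions are not settled here. One is whether a particular ratio $r\ne1$ can have a non-automatic solution set. The other is effectivity: the proof uses compactness, and it gives neither a bound for the list of schemes nor a procedure for finding the list.
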